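\documentclass[reqno,10pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\OTep}{\operatorname{OT}_{\ep}}
\newcommand{\Lexp}{L^{\rm exp}_{\ep}}

\title{A Cauchy sequence approach to the multi-marginal Sinkhorn algorithm\\
and the Schr\"odinger system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of the theorem of Di Marino and Gerolin that
the Sinkhorn algorithm converges for a bounded Borel cost and any number of
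marginals. Pinsker's inequality, applied first to consecutive iterates and then to
arbitrary ones, shows that the plans form a Cauchy sequence. No compactness, duality
or contraction estimate is used, and the existence of a solution of the
Schr\"odinger system is part of the conclusion. With one additional truncation, the
method gives convergence in total variation for integrable costs.
\end{abstract}

\noindent
{\small Keywords: Schr\"odinger system, multi-marginal entropic optimal transport,
Sinkhorn algorithm, Pinsker's inequality.}

\section{Introduction}

Fix $N\geq2$, Polish spaces $X_1,\dots,X_N$ carrying probability measures
$\rho_1,\dots,\rho_N$, and a number $\ep>0$. Write $X=X_1\times\dots\times X_N$ and
$\rho=\rho_1\otimes\dots\otimes\rho_N$. A Borel cost $c:X\to\R$ determines the
\emph{Gibbs kernel} $k=e^{-c/\ep}$ and the \emph{Schr\"odinger problem}
\begin{equation}\label{eq:primal}
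\OTep=\inf_{\pi\in\Pi(\rho_1,\dots,\rho_N)}\ep\KL(\pi|k),
\qquad \KL(\pi|k)=\int_X\pi\log\frac{\pi}{k}\,d\rho .
\end{equation}
Here $\Pi(\rho_1,\dots,\rho_N)$ is the set of couplings of the $\rho_i$. We identify
a coupling with its density with respect to $\rho$, and set $\KL=+\infty$ if it has
none.

For $f\in L^1(\rho)$, let
\[
P_if(x_i)=\int f(x_1,\dots,x_N)\,d\big(\otimes_{j\neq i}\rho_j\big),
\qquad\text{so that}\qquad \|P_if\|_1\leq\|f\|_1 .
\]
A density $\pi$ is a coupling exactly when $P_i\pi=1$ for all $i$. The
\emph{Schr\"odinger system} asks for positive functions $a_i(x_i)$, the
\emph{entropic potentials}, such that
\begin{equation}\label{eq:system}
P_i(k\,a_1\cdots a_N)=1\quad\rho_i\text{-a.e.},\qquad i=1,\dots,N.
\end{equation}
Solutions have been obtained from closure theorems for sums of functions by
J.~M.~Borwein, A.~S.~Lewis and R.~D.~Nussbaum \cite{BL,BLN}, from inverse function
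theorems by G.~Carlier and M.~Laborde \cite{CL}, and from the direct method in the
dual problem by S.~Di~Marino and A.~Gerolin \cite{DG}.

\subsection*{Computational aspects and known proofs of convergence}

The \emph{Sinkhorn algorithm}, or \emph{Iterative Proportional Fitting Procedure}
(IPFP), solves the equations \eqref{eq:system} one at a time, in cyclic order:
\begin{equation}\label{eq:IPFP}
a_i^0=1,\qquad
a_i^n=\frac{1}{P_i\big(k\prod_{j<i}a_j^n\prod_{j>i}a_j^{n-1}\big)},
\qquad i=1,\dots,N,\quad n\geq1 .
\end{equation}
For $N=2$, convergence follows from contraction in the Hilbert metric
\cite{FL,CGP}, an argument that does not readily extend to more marginals.
L.~R\"uschendorf \cite{Rus} gave a proof for $N=2$ based on I.~Csisz\'ar's entropy
projections \cite{Csi} and weak compactness. H.~Shi and D.~Estep \cite{SE} recently
adapted his strategy to several constraints.

Convergence for all $N$ and all bounded costs is the main theorem of \cite{DG}. Its
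proof shows that the entropic $c$-transform is a compact operator, by Lusin's
theorem and a compactness criterion in $L^p$, and identifies the limit points
through duality. The simplest later proof that we know is due to G.~Carlier
\cite{Car}. It measures the iterates against a dual optimizer, known to exist by
\cite{CL,DG}, and combines uniform bounds, strong convexity of the exponential and
the Beck--Tetruashvili analysis of coordinate descent. It also yields a geometric
rate, which is not part of the theorem of \cite{DG} and which we do not pursue.

We address two questions.
\begin{itemize}
\item[(1)] \emph{Can convergence be read off the iterates alone, without extracting
limit points, proving a rate, or knowing that a solution exists?}
\item[(2)] \emph{How much of such an argument depends on the boundedness of the cost?}
\end{itemize}

\subsection{Main contributions}

We answer (1) with a proof that uses a single inequality twice. Its only
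prerequisites are the theorems of Fubini, Jensen and Cauchy--Schwarz and the
completeness of $L^1$. Compared with \cite{DG}, the compactness theory and the dual
problem disappear. Compared with \cite{Car}, we need neither an existence theorem nor
the estimate of the optimality gap by the progress made in one cycle, which is the
core of that proof. The potentials are never renormalized. As for (2), we show that
the plans converge as soon as $c$ and $k$ are integrable.

The individual ingredients are known. The telescoping of entropies along the
iteration and Lemma~\ref{lem:opt} go back to \cite{Csi,Rus}, and Csisz\'ar used
Pinsker's inequality to show that minimizing sequences of \eqref{eq:primal} are
Cauchy. The monotonicity of the means of the potentials is in
\cite[Lemma~6.4]{Nutz} for $N=2$, and the bound on their oscillation is in
\cite{DG,Car}. Potentials are paired with marginal errors in \cite{Rus} and, closest
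to our use, by P.~Ghosal and M.~Nutz \cite[Lemma~3.2]{GN}, who compare an iterate
with the optimal plan in this way. An analysis of a martingale version of the
algorithm that does not presuppose optimal potentials appears in \cite{CCRW}. Our
contribution is the observation that this pairing, applied to \emph{two iterates},
already proves the whole theorem, together with the truncation argument of
Section~\ref{sec:integrable}.

\subsection{Summary of results and idea of the proof}

The following statement contains \cite[Theorems 3.1 and 4.7]{DG}, and shows that
the rescaling constants $\lambda_i^n$ allowed there can be taken equal to $1$.

\begin{teo}\label{thm:main}
Let $c$ be a bounded Borel cost and let $a_i^n$ be defined by \eqref{eq:IPFP}. There
is a solution $(a_1,\dots,a_N)$ of \eqref{eq:system}, with
$\log a_i\in L^\infty(\rho_i)$, such that for every $1\leq p<\infty$
\[
a_i^n\to a_i\ \text{ in }L^p(\rho_i)\qquad\text{and}\qquad
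k\,a_1^n\cdots a_N^n\to\gamma:=k\,a_1\cdots a_N\ \text{ in }L^p(\rho).
\]
The plan $\gamma$ is the unique minimizer of \eqref{eq:primal}.
\end{teo}

\noindent\emph{Idea of the proof:} the logarithm of the ratio of two Sinkhorn plans
is a sum of functions of one variable, so their relative entropy can be computed
from marginals. For consecutive plans, it equals the increment of a bounded
sequence of numbers. That sequence therefore increases and converges, the steps tend
to zero, and all the marginals become nearly correct. For two arbitrary plans, the
entropy is the increment of the same sequence, up to the marginal errors. Hence the
plans are Cauchy.

\medskip
The results of \cite{DG} on attainment and uniqueness in the dual problem follow
from Theorem~\ref{thm:main} (Corollary~\ref{cor:dual}). For unbounded costs we prove
the following.

\begin{teo}\label{thm:integrable}
Suppose only that $c\in L^1(\rho)$ and $k\in L^1(\rho)$. Then \eqref{eq:IPFP} is
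well defined almost everywhere, and $k\,a_1^n\cdots a_N^n$ converges in $L^1(\rho)$
to the unique minimizer of \eqref{eq:primal}. This minimizer has the form
$k\,a_1\cdots a_N$ with $\log a_i\in L^1(\rho_i)$.
\end{teo}

This covers the quadratic cost with any marginals of finite second moment. M.~Nutz
and J.~Wiesel \cite{NW} proved such convergence for $N=2$ and continuous $c\geq0$
with $e^{\beta c}\in L^1(\rho)$ for some $\beta>0$. We are not aware of an earlier
proof under integrability alone.

\subsection{Organization of the paper}

Section~\ref{sec:apriori} contains two standard facts on entropy and the a priori
estimates. Section~\ref{sec:conv} proves Theorem~\ref{thm:main} and deduces the
duality. Section~\ref{sec:integrable}, which is not needed for bounded costs, proves
Theorem~\ref{thm:integrable}.

\section{Entropy inequality and a priori estimates}\label{sec:apriori}

\subsection{Pinsker's inequality and optimality}

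The sharp constant in Pinsker's inequality is irrelevant here, so we use the version
with the shortest proof.

\begin{lemma}\label{lem:pinsker}
If $f\geq0$ and $g>0$ are probability densities with respect to $\rho$, then
\[
\tfrac14\|f-g\|_1^2\leq\big\|\sqrt f-\sqrt g\big\|_2^2\leq\KL(f|g).
\]
\end{lemma}

\begin{proof}
The first inequality is Cauchy--Schwarz, since $\|\sqrt f+\sqrt g\|_2\leq2$. For the
second, integrate $f\log(f/g)\geq2(f-\sqrt{fg})$, which follows from
$\log r\leq r-1$ with $r=\sqrt{g/f}$.
\end{proof}

\begin{lemma}\label{lem:opt}
If $\gamma=k\,e^{u_1+\dots+u_N}$ is a coupling and $u_i\in L^1(\rho_i)$, then
$\gamma$ is the unique minimizer of \eqref{eq:primal}, and
$\OTep=\ep\sum_i\int u_i\,d\rho_i$.
\end{lemma}

\begin{proof}
Every coupling $\pi$ satisfies
$\KL(\pi|k)=\KL(\pi|\gamma)+\sum_i\int u_i\,d\rho_i$. The term $\KL(\pi|\gamma)$
vanishes for $\pi=\gamma$ and is positive otherwise, by Lemma~\ref{lem:pinsker}.
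\end{proof}

\subsection{A priori estimates for the iterates}

From now until Section~\ref{sec:integrable}, the cost is bounded. We take logarithms
in \eqref{eq:IPFP} and count single updates. Set $u_i^0=0$ and
\[
\gamma_t=k\,e^{u_1^t+\dots+u_N^t},\qquad m_i^t=\int u_i^t\,d\rho_i .
\]
At time $t\geq1$ only the potential of index $i\equiv t\pmod N$ changes:
\begin{equation}\label{eq:step}
u_i^t=-\log P_i\Big(k\,e^{\sum_{j\neq i}u_j^{t-1}}\Big),
\qquad\text{which gives}\qquad P_i\gamma_t=1 .
\end{equation}
Thus $a_i^n=\exp(u_i^{nN})$, each $u_i^t$ is bounded, and $\gamma_t$ is a
probability density for $t\geq1$. By Lemma~\ref{lem:pinsker} and Fubini's theorem,
for all $s,t\geq1$,
\begin{equation}\label{eq:key}
\boxed{\ \tfrac14\|\gamma_t-\gamma_s\|_1^2\ \leq\ \KL(\gamma_t|\gamma_s)
\ =\ \sum_{i=1}^N\int(u_i^t-u_i^s)\,P_i\gamma_t\,d\rho_i .\ }
\end{equation}

\begin{prop}\label{prop:apriori}
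For every $i$:
\begin{itemize}
\item[(i)] the means $m_i^t$ converge to a finite limit as $t\to\infty$;
\item[(ii)] $\|P_i\gamma_t-1\|_1\to0$ as $t\to\infty$;
\item[(iii)] $|u_i^t|\leq B$, with $B$ independent of $i$ and $t$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $i$ be the index updated at time $t\geq2$. Since $P_i\gamma_t=1$, inequality
\eqref{eq:key} with $s=t-1$ reads
\begin{equation}\label{eq:onestep}
\tfrac14\|\gamma_t-\gamma_{t-1}\|_1^2\leq m_i^t-m_i^{t-1}.
\end{equation}
So all the means are nondecreasing for $t\geq1$. Their sum is bounded above, because
$\sum_im_i^t+\int\log k\,d\rho=\int\log\gamma_t\,d\rho\leq0$ by Jensen's inequality.
Hence each of them converges.

(ii) By (i) and \eqref{eq:onestep}, $\|\gamma_t-\gamma_{t-1}\|_1\to0$. For $t\geq N$
we have $P_i\gamma_s=1$ at some time $s\in(t-N,t]$, and so
$\|P_i\gamma_t-1\|_1\leq\|\gamma_t-\gamma_s\|_1\to0$.

(iii) In \eqref{eq:step} the variable $x_i$ enters only through $k$. Any two values
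of $u_i^t$ therefore differ by at most $L=\log(\sup k/\inf k)$. Thus
$|u_i^t|\leq|m_i^t|+L$, which is bounded by (i).
\end{proof}

\section{Convergence of the Sinkhorn / IPFP algorithm}\label{sec:conv}

\subsection{The plans form a Cauchy sequence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $P_i\gamma_t=1+(P_i\gamma_t-1)$ in \eqref{eq:key}. By
Proposition~\ref{prop:apriori},
\begin{equation}\label{eq:cauchy}
\tfrac14\|\gamma_t-\gamma_s\|_1^2\leq\sum_i(m_i^t-m_i^s)
+2B\sum_i\|P_i\gamma_t-1\|_1\longrightarrow0\qquad\text{as }s,t\to\infty .
\end{equation}
So $\gamma_t$ converges in $L^1(\rho)$ to some $\gamma$, and $P_i\gamma=1$ for all
$i$ by (ii).

By (iii) the $\gamma_t$ are uniformly bounded away from zero, so $\log\gamma_t$
converges in $L^1(\rho)$ as well. Consequently
\begin{equation}\label{eq:recover}
u_i^t=P_i\Big(\log\frac{\gamma_t}{k}\Big)-\sum_{j\neq i}m_j^t
\end{equation}
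converges in $L^1(\rho_i)$ to some $u_i$ with $|u_i|\leq B$, and
$\gamma=k\,e^{u_1+\dots+u_N}$. Thus the functions $a_i=e^{u_i}$ solve
\eqref{eq:system}, and $\gamma$ is the unique minimizer by Lemma~\ref{lem:opt}.
Finally, $e^{u_i^t}\to a_i$ and $\gamma_t\to\gamma$ in measure and with uniform
bounds, hence in every $L^p$ with $p<\infty$.
\end{proof}

\begin{oss}[Uniform convergence]
The products $\prod_{j<i}a_j^n\prod_{j>i}a_j^{n-1}$ converge in $L^1$ and $k$ is
bounded, so the denominators in \eqref{eq:IPFP} converge uniformly in $x_i$. They
are at least $e^{-B}$. Hence $a_i^n$ converges uniformly on $X_i$, and this version
of $a_i$ solves \eqref{eq:system} at every point.
\end{oss}

\begin{oss}[Arbitrary order of the updates]
The sequences $u_i^t$ and $\gamma_t$ converge in the same way for any order in which
each index is updated infinitely often. Parts (i) and (iii) of
Proposition~\ref{prop:apriori} do not use the order. In place of (ii) we use
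induction on the number of active indices, a device familiar from products of
projections in Hilbert space \cite{AA}.

Let $\delta_r$ be the upper limit of $\|\gamma_t-\gamma_s\|_1$, as $s\to\infty$,
over the pairs $s\leq t$ such that at most $r$ distinct indices are updated in
$(s,t]$. Only these indices contribute to \eqref{eq:key}, so only they are needed in
\eqref{eq:cauchy}. If $i$ is one of them and $t_i$ is its last update in $(s,t]$,
then $\|P_i\gamma_t-1\|_1\leq\|\gamma_t-\gamma_{t_i}\|_1$, and at most $r-1$ indices
are updated in $(t_i,t]$. Therefore $\delta_r^2\leq8Br\,\delta_{r-1}$. Since
$\delta_0=0$, we get $\delta_N=0$, which is the Cauchy property. The limit is a
coupling because $P_i\gamma_t=1$ infinitely often, and the rest of the proof is
unchanged.
\end{oss}

\subsection{Dual problem}

Following \cite{DG}, let $\Lexp(\rho_i)$ consist of the measurable
$v:X_i\to[-\infty,\infty)$ with $0<\int e^{v/\ep}d\rho_i<\infty$. For
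$v_i\in\Lexp(\rho_i)$, put
\[
D_\ep(v_1,\dots,v_N)=\sum_i\int v_i\,d\rho_i
-\ep\int e^{(v_1+\dots+v_N-c)/\ep}\,d\rho\ \in[-\infty,\infty).
\]

\begin{cor}\label{cor:dual}
If $c$ is bounded, then $\OTep=\max D_\ep+\ep$. The maximizer is unique up to adding
constants with sum zero, and it can be chosen so that
$\|v_i\|_\infty\leq(2-\frac1N)\|c\|_\infty$ for all $i$.
\end{cor}

For $N=2$ this is the bound $\frac32\|c\|_\infty$ of \cite[Theorem~2.8]{DG}.

\begin{proof}
Take $u_i=\log a_i$ and $\gamma$ from Theorem~\ref{thm:main}, and set
$w=\sum_i(v_i/\ep-u_i)$. Each summand has integrable positive part and $\gamma$ is a
coupling, so $\int w\,d\rho=\int w\gamma\,d\rho$ in $[-\infty,\infty)$. With
Lemma~\ref{lem:opt}, this gives
\[
D_\ep(v_1,\dots,v_N)+\ep=\OTep-\ep\int(e^w-1-w)\,\gamma\,d\rho .
\]
The last integral is nonnegative and vanishes exactly when $w=0$ almost everywhere.
Applying $P_i$, we see that this happens exactly when the $v_i-\ep u_i$ are
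constants with sum zero.

Add such constants to the $u_i$ so that all the integrals $\int e^{u_i}d\rho_i$ have
the same value $z$, and let $M=\|c\|_\infty/\ep$. Since
$z^N=\int(\gamma/k)\,d\rho$, we have $|\log z|\leq M/N$. By \eqref{eq:system},
$|u_i+(N-1)\log z|\leq M$. Hence $v_i=\ep u_i$ satisfies the stated bound.
\end{proof}

\section{Schr\"odinger problem with an integrable cost}\label{sec:integrable}

Without a bound on $c$ we lose Proposition~\ref{prop:apriori}(iii), but the
potentials remain bounded in $L^1$. This is enough if we truncate them and average
over the level of truncation.

\begin{proof}[Proof of Theorem~\ref{thm:integrable}]
\emph{A priori estimates.} Suppose that $\gamma_{t-1}$ and all the $u_j^{t-1}$ are
integrable, as they are for $t=1$. Then $\log\gamma_{t-1}$ is integrable too. The
update \eqref{eq:step} reads $u_i^t=u_i^{t-1}-\log P_i\gamma_{t-1}$, and
\[
P_i\log\gamma_{t-1}\leq\log P_i\gamma_{t-1}\leq P_i\gamma_{t-1}.
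\]
So $u_i^t\in L^1(\rho_i)$ and $P_i\gamma_t=1$, and by induction the iteration is
well defined. Formula \eqref{eq:key} still holds for $s=t-1$, so parts (i) and (ii)
of Proposition~\ref{prop:apriori} hold with the same proofs. By (i) and the
inequality $|\log\gamma_t|\leq2\gamma_t-\log\gamma_t$, the functions $\log\gamma_t$
are bounded in $L^1(\rho)$. Then \eqref{eq:recover} gives
$C:=\sup_t\sum_i\|u_i^t\|_1<\infty$.

\smallskip
\emph{Cauchy property.} Fix $s,t\geq1$ and write
\[
f=\gamma_t,\quad g=\gamma_s,\quad w_i=u_i^t-u_i^s,\quad
\eta=\sum_i\big(\|P_if-1\|_1+\|P_ig-1\|_1\big).
\]
For $R\geq1$ let $T_R(r)=\max\{-R,\min\{r,R\}\}$. We claim that, pointwise,
\[
(\sqrt f-\sqrt g)^2\leq(f-g)\sum_iT_R(w_i)
+(N+1)R\,(f+g)\sum_i\mathbf 1_{\{|w_i|>R\}} .
\]
If $|w_i|\leq R$ for all $i$, the right side is $f\log(f/g)+g\log(g/f)$. This is at
least $2(\sqrt f-\sqrt g)^2$, by the pointwise inequality in the proof of
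Lemma~\ref{lem:pinsker}. Otherwise the right side is at least $R(f+g)\geq f+g$. The
claim follows.

On the right side, $f$ and $g$ are multiplied only by functions of one variable.
Integration therefore gives
\[
\tfrac14\|f-g\|_1^2\leq(N+2)R\,\eta+2(N+1)R\sum_i\rho_i(|w_i|>R).
\]
Divide by $R$ and integrate over $R\in[1,A]$, where $A>1$. Since
$\sum_i\|w_i\|_1\leq2C$, we obtain
\[
\tfrac14\|\gamma_t-\gamma_s\|_1^2\,\log A\leq(N+2)A\,\eta+4(N+1)C .
\]
By (ii), $\eta\to0$ as $s,t\to\infty$. Letting $A\to\infty$ afterwards shows that
$(\gamma_t)$ is Cauchy in $L^1(\rho)$. Its limit $\gamma$ is a coupling, again by
(ii).

\smallskip
\emph{Form of the limit.} Along a subsequence, $\gamma_t\to\gamma$ almost
everywhere, so $h=\log(\gamma/k)$ is integrable by Fatou's lemma. As a sum of
functions of one variable, $h_t=\log(\gamma_t/k)$ satisfies the standard identity
\[
h_t(x)+(N-1)h_t(y)=\sum_ih_t(y_1,\dots,y_{i-1},x_i,y_{i+1},\dots,y_N).
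\]
When $(x,y)$ has law $\rho\otimes\rho$, each argument of $h_t$ here has law $\rho$.
So $h$ satisfies the same identity for almost every $(x,y)$. Integrating in $y$
gives $h=\sum_iu_i$ with $u_i=P_ih-(1-\frac1N)\int h\,d\rho\in L^1(\rho_i)$.
Lemma~\ref{lem:opt} concludes the proof.
\end{proof}

\end{document}
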